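\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\bdd}{\partial}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Uniqueness in Haken's Theorem via edge slides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a collection of spheres and disks in a Heegaard split $3$-manifold is placed in two ways so that each member meets the Heegaard surface in at most one circle. By a theorem of Freedman and Scharlemann, the two placements differ by isotopies through such placements, bubble moves and eyeglass twists. We give an elementary proof, by induction on the number of points in which the collection meets a spine. We also show that the lenses of the twists must be allowed to meet the collection: with the disjointness written into their formal definition, the statement fails in a connected sum of three lens spaces.
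\end{abstract}

\maketitle

Haken \cite{Ha} proved that a Heegaard surface $T$ in a reducible $3$-manifold $M=A\cup_T B$ meets some essential sphere in a single circle, and Casson and Gordon \cite{CG} did the same for disks. Scharlemann \cite{Sc} showed that any given set $E$ of disjoint spheres and disks can be isotoped until each component meets $T$ in at most one circle; other proofs of this strong Haken theorem are in \cite{HS} (for spheres) and \cite{Ta}. Freedman and Scharlemann \cite{FS} then described how two such \emph{aligned} placements of $E$ are related. Theirs is the only proof of uniqueness we know. It labels the graphic of a two-parameter sweep-out, extracts a path of weak reductions, and turns these into alignments by an induction on genus that calls on the strong Haken theorem and on Waldhausen's theorem \cite{Wa}.

The proof below needs none of this. We go back to the proof of Haken's theorem given by Scharlemann and Thompson \cite{ST}, following Otal, in which edges of a spine are slid so as to meet $E$ in fewer points. We show that the choices made in this process do not matter, apart from two operations. Both are visible in the first nontrivial case.
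\bigskip

{\bf Example:} Let $E$ be a sphere that meets $A$ in two disks, so that $E\cap B$ is an annulus. Suppose the annulus has two disjoint $\bdd$-compressing disks. Each of them leads to an aligned sphere. If they lie on opposite sides of the annulus, they combine to a disk in $B$ that crosses a meridian of $A$ once. So $T$ is stabilized, and the two spheres differ by passing the stabilizing pair from one side to the other. This is a \emph{bubble move}.
\bigskip

{\bf Example:} If instead they lie on the same side, they combine to a disk in $B$ that misses $E$. The two spheres then differ by carrying a foot of a handle of $A$ around that disk. This is an \emph{eyeglass twist}.
\bigskip

The scheme of the argument is Newman's diamond lemma \cite{Ne}, whose use in $3$-manifold topology is developed in \cite{HM}. Rerouting tubes by the light bulb trick comes from \cite{Sc}. Pushing a reducing sphere along $T$ is a classical device, used together with eyeglass twists in \cite{CZ}. Lemma \ref{lemma:level} contains a form of Frohman's trick \cite{Fr}.

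\section{Background and results}

Let $M=A\cup_T B$ be a Heegaard splitting of a compact connected orientable $3$-manifold. The surfaces $\bdd_-A=A\cap\bdd M$ and $\bdd_-B=B\cap\bdd M$ may contain spheres. A family of spanning arcs in a compression body $C$ is \emph{vertical} if it misses a complete collection of meridian disks and consists of fibers in the collar of $\bdd_-C$ that these disks cut off. A family of spanning annuli is vertical if it contains a vertical family of arcs, one in each annulus. We will use the fact that any two spines of a compression body differ by isotopies and edge slides (\cite[Section 1]{ST}, \cite[Proposition 3.4]{Sc}).

\begin{defin}
A \emph{disk/sphere set} is a compact properly embedded surface $E\subset M$ whose components are disks and spheres. It is \emph{aligned} if it is transverse to $T$, each component meets $T$ in at most one circle, and the annuli of $E\cap A$ and of $E\cap B$ form vertical families. An \emph{equivalence} is an isotopy through aligned sets.
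\end{defin}

If $\bdd M$ contains spheres, an essential component can miss $T$. We then let an equivalence pass through the tangency at which the one circle of a component is born or dies, and so we need not ask that the disks of $E-T$ be essential. This convention is implicit in \cite[Proposition 6.5]{FS}, and it cannot be avoided: if $T$ is a sphere in $S^3$ with two punctures on each side, nothing else relates its two push-offs. It has no effect on essential sets when $\bdd M$ contains no spheres.

A \emph{bubble} is a ball that meets $T$ in a standard once-punctured torus. A \emph{bubble move} tubes a component of $E$, along an arc in $T$, to the boundary of a bubble disjoint from $E$.

An \emph{eyeglass} consists of disjoint disks $a\subset A$ and $b\subset B$ with boundary on $T$, the \emph{lenses}, and an arc in $T$ joining them, the \emph{bridge}. Carry one foot of the handle dual to $a$ along the bridge, around $b$ and back. This isotopy ends in a diffeomorphism of $(M,T)$, the \emph{eyeglass twist} \cite{FS1}. If a lens is inessential, the twist acts as an equivalence.

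\begin{defin}
Aligned sets are \emph{congruent} if they are related by a sequence of equivalences, bubble moves and eyeglass twists.
\end{defin}

\begin{thm}\label{thm:main}
Let $E_0$ and $E_1$ be aligned disk/sphere sets with essential components. If they are properly isotopic in $M$, then they are congruent.
\end{thm}

This is the theorem announced in the abstract of \cite{FS}, for all the manifolds and disk/sphere sets of \cite[Theorem 1.6]{FS}. It differs from their formal statement in that \cite[Definition 1.3]{FS} admits only twists whose lenses miss the set being twisted. Call such twists \emph{restricted}. We do not prove the theorem with restricted twists, because that version is false:

\begin{prop}\label{prop:example}
The standard genus three splitting of the connected sum of three copies of $L(3,1)$ has isotopic aligned essential spheres that are not related by equivalences, bubble moves and restricted twists.
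\end{prop}

Sections \ref{sect:boundary} through \ref{sect:return} prove the theorem. Section \ref{sect:example}, which is independent of them, proves the proposition.

\section{Preparing the boundary}\label{sect:boundary}

We first arrange that $A$ and $B$ are handlebodies. When $M$ is closed, only the last paragraph of this section is needed.

A motion of $\bdd M$ extends over a collar to an equivalence. So we may assume that $E_0$ is carried to $E_1$ by an isotopy $g_s$ of $M$ that is the identity near $\bdd M$. Mark one point on each circle of $\bdd E_0$, and one on each component of $\bdd M$ that misses $\bdd E_0$. Let $\Lambda$ consist of vertical families in $A$ and $B$ that join the marked points to distinct points of $T$.

\begin{lemma}\label{lemma:prepare}
After an equivalence rel $\bdd M$, every component of $E_i$ meets $T$, and $E_i$ contains the arcs of $\Lambda$ that end on $\bdd E_i$ and misses the others.
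\end{lemma}

\begin{proof}
Let $C$ be $A$ or $B$. Start with a vertical family $\Lambda'$ that has one arc in each annulus of $E_i\cap C$, ending at the marked point.

If $x\in\bdd_-C$ can be joined to $T$ in $C-E_i$, then $\Lambda'$ can be enlarged by an arc from $x$ that misses $E_i$. Indeed, if $x$ lies on a sphere that $\Lambda'$ does not yet meet, any arc will do, by the light bulb trick. Otherwise drill out $\Lambda'$ and fill in the remaining spheres of $\bdd_-C$, so that $C$ becomes irreducible. The pieces of $E_i$ that meet $T$ are now disks. The usual outermost arc argument gives a complete collection of meridians that misses them, and in the remaining collar they are vertical or parallel into $T$. The other pieces of $E_i$ cut off balls, which can be shrunk. So a fiber of the collar at $x$ can be taken to miss $E_i$.

Now take a component of $E_i$ that lies in $C$ and can be reached from $T$. If it is a sphere, push a finger of it across $T$. If it is a disk, push it across $T$ along an arc as above that begins beside its marked point, and add that arc to $\Lambda'$. Repeat until every component meets $T$. Then add arcs to $\Lambda'$ at the remaining marked points.

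Finally $\Lambda'$ is properly isotopic to $\Lambda\cap C$ with its ends on $\bdd M$ fixed, since the edge slides relating two spines can be made to avoid the marked points. This isotopy extends to an equivalence.
\end{proof}

We can also make $E_0$ and $E_1$ agree near $\Lambda$. Conjugate $g_s$ by a diffeomorphism that preserves both sets and shrinks $\Lambda$ into the collar where $g_s$ is the identity. Now $g_s$ is the identity near $\Lambda$. Delete a neighborhood of $\Lambda$ and keep the old notation. We have reached the following setting, in which we remain through Section \ref{sect:return}.
\begin{itemize}
\item $T$ is a connected properly embedded surface that divides $M$ into handlebodies $A$ and $B$. Each is built from a collar of $\bdd_-A$ or $\bdd_-B$ by adding $0$- and $1$-handles.
\item The boundary of each disk of $E$ crosses $\bdd T$ twice. A set is \emph{aligned} if each component meets $T$ in exactly one curve.
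\item All isotopies fix a neighborhood of $\bdd M$.
\end{itemize}
A congruence in this setting is a congruence in the original one. The annuli are vertical there because they contain arcs of $\Lambda$.

We keep a small record of our isotopies: each component of a disk/sphere set comes with a chosen lift to the universal cover $\wt M$. Isotopies carry the lifts along, and congruence is understood to respect them. When we compare two constructions, each component will have a point that neither of them moves, so the lifts will agree without further comment. Spheres that bound balls are allowed in the auxiliary sets below.

\section{Tube sums}\label{sect:tube}

Cutting along an aligned set $F$ cuts $T$ into Heegaard surfaces of the pieces. So the part of $T$ in each piece is connected, its fundamental group maps onto that of the piece, and the kernel is normally generated by boundaries of disks in $A$ and $B$. In particular $\wt T$ meets each component of $\wt M-\wt F$ in a connected set. (Tildes denote full preimages.)

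Let $R$ be a sphere that meets $T$ in one circle, and let $F$ be a disk/sphere set disjoint from $R$. Let $\alpha$ be a path in $T$ that starts on $R$, otherwise misses $R$, and ends at a point $p\notin F$. Cut $M$ along $R$, and cap the side from which $\alpha$ leaves with a ball $O$ that meets $T$ in a disk. Move $O$ along $\alpha$ to $p$, then remove it and reglue. We recover $(M,T)$, but $F$ now sits differently; call it $F\cdot\alpha$. Concretely, each sheet of $F$ that $\alpha$ crosses has been tubed along $\alpha$ to a copy of $R$. The construction embeds the whole complement of a neighborhood of $R\cup p$ in $M$, preserving $A$ and $B$. If $O$ is moved around a loop, the result is a diffeomorphism of $(M,T)$, which we call a \emph{push}.

\begin{lemma}\label{lemma:push}
Suppose $F\cup R$ is aligned, and fix a side of $R$. Then the congruence class of $F\cdot\alpha$ depends only on the component of $\wt M-\wt F$ in which the lift of $\alpha$ ends.
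\end{lemma}

\begin{proof}
Suppose the lifts of $\alpha$ and $\alpha'$ end in the same component. Extend $\alpha'$ within $T-(F\cup R)$, which does not change $F\cdot\alpha'$, until the lifts end at the same point. Then $F\cdot\alpha$ and $F\cdot\alpha'$ differ by the push around a loop that is null-homotopic in the cut manifold. Such a loop is a product of conjugates of boundaries of disks in $A$ and $B$. The push around a disk in $A$ is the eyeglass twist whose lenses are that disk and $R\cap B$, and symmetrically for a disk in $B$. (This holds up to rotation about $R$, which does not move sets that miss $R$.) Conjugates of eyeglass twists are eyeglass twists.
\end{proof}

Now let $F$ be aligned, and let $F_1$ and $F_2$ be two of its components, with $F_1$ a sphere. Suppose their chosen lifts border the same component of $\wt M-\wt F$. Join the lifts by a path in $\wt T$ within that component, and project it to a path $\gamma$ in $T$. We can make $\gamma$ an arc by sliding its self-crossings off over the circle $F_1\cap T$. Tubing $F_1$ to $F_2$ along $\gamma$ gives an aligned set $F^\#$, the \emph{tube sum}.

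\begin{lemma}\label{lemma:tube}
\begin{enumerate}[a)]
\item The congruence class of $F^\#$ depends only on that of $F$.
\item Suppose $F$ is isotopic to a set obtained by compressing $E$ along a disk, and $F_1,F_2$ correspond to the two new components. Then $F^\#$ is isotopic to $E$.
\item The tube sums that undo two disjoint compressions commute.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $F^\#=(F-F_1)\cdot\alpha$, where $R=F_1$ and $\alpha$ is $\gamma$ prolonged across $F_2$. So by Lemma \ref{lemma:push} the choice of $\gamma$ is immaterial. Equivalences and twists carry $\gamma$ along. Given a bubble move, choose $\gamma$ to miss the bubble and its arc.

b) The arc dual to the compressing disk is carried to an arc homotopic to $\gamma$ in the complement of $F$. Tubes from a sphere along homotopic arcs give isotopic surfaces, by the light bulb trick.

c) One of the two arcs, say $\gamma_1$, has an end on a sphere on which $\gamma_2$ does not end. Slide $\gamma_2$ off $\gamma_1$ over that sphere. Tube sums along disjoint arcs commute.
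\end{proof}

\section{Slides, compressions and tight disks}\label{sect:moves}

A \emph{position} is a disk/sphere set $E$, transverse to $T$, such that every component meets $T$ and $E\cap A$ consists of disks. We regard positions up to isotopies of $M$ that preserve $T$. The disks of $E\cap A$ are the \emph{vertices}. A disk component of $E$ has exactly one vertex that meets $\bdd M$, its \emph{root}. Put $P=E\cap B$. The \emph{complexity} $c(E)$ is the number of vertices minus the number of components. It is zero exactly when $E$ is aligned.

A \emph{compression} is given by a disk $D$ in the interior of $B$ such that $D\cap P=\bdd D$ and $\bdd D$ bounds no disk in $P$. The compressed set $E/D$ is a position of complexity $c(E)-1$.

Let $a\subset A$ be a disk with boundary on $T$ that either misses $E$ or is a vertex. Regard a neighborhood $N(a)$ as a thin $1$-handle with core $e$, attached to the rest $A'$ of $A$. Let $\rho$ be an embedded rectangle in the interior of $M$ that meets $A'$ exactly in two opposite sides, its \emph{rails}. Suppose the other two sides are $e$ and an arc $e'$ that misses $E$. Sweeping the handle across $\rho$ is an isotopy $k$ of $M$, supported near $a\cup\rho$, with $k(A)=A'\cup N(e')$. The pair $(kT,E)$, or equally $(T,k^{-1}E)$, is a new position. We call this a \emph{slide}. It is \emph{level} if $a$ misses $E$, and it is a \emph{descent} at $a$ if $a$ is a vertex.

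A \emph{half-disk at} a vertex $v$, not a root, is an embedded disk $\delta\subset B$ bounded by
\begin{itemize}
\item an arc $\beta\subset P$ from $v$ to a different vertex, and
\item an arc $\alpha\subset T$ that meets $v$ only at its end.
\end{itemize}
The interior of $\delta$ may cross $P$. Enlarged slightly beyond $\beta$, it is the rectangle of a descent at $v$, with $e'$ parallel to $\beta$. If the interior of $\delta$ misses $P$, this descent is just the $\bdd$-compression that merges two vertices. Conversely, in any descent the arc of $\rho\cap E$ that begins on $e$ ends on a rail and cuts off a half-disk. So each descent is a descent along a half-disk followed by a level slide, and it lowers the complexity by one.

A \emph{move} is a compression or a descent.

\begin{lemma}\label{lemma:commute}
Let $h$ and $k$ be slides from the same position. Suppose $k$ is the identity near the disk $a$ and the new edge $e'$ of $h$. Then $(khT,E)$ is obtained from $(hT,E)$ by a slide of the same kind as $k$, and from $(kT,E)$ by a slide of the same kind as $h$.
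\end{lemma}

\begin{proof}
Since $hA$ agrees with $A$ away from $a$ and $e'$, the slide $k$ is still available after $h$. If $\rho$ is the rectangle of $h$, then $k(\rho)$ is a rectangle for $kA$ with the same $a$ and $e'$. Its slide is $khk^{-1}$.
\end{proof}

Call a circle or arc in $P$ \emph{trivial} if it cuts off a disk from $P$ that meets $\bdd B$ at most in an arc of $T$. A disk, half-disk or rectangle is \emph{tight} if it meets $P$ in no trivial curve. To \emph{tighten} a family of disks, cut it along all of its trivial curves, cap off with parallel copies of the disks that these cut from $P$, and discard spheres. (An arc in a disk component of $P$ may cut off two such disks; use the one that misses a fixed base point on the boundary.) Disjoint disks remain disjoint when tightened.

\begin{lemma}\label{lemma:tighten}
Suppose no trivial arc joins the two rails of $\rho$. Then $\rho$ can be replaced by a tight rectangle with the same $e$ and $e'$, and this changes the result of the slide only by eyeglass twists.
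\end{lemma}

\begin{proof}
Surger $\rho$ along a disk that an innermost or outermost trivial curve cuts from $P$. For a circle this is an isotopy of $\rho$, as $B$ is irreducible. For an arc we get a rectangle $\rho'$ and a disjoint disk $b\subset B$, and $\rho$ is a band sum of the two. So the slide across $\rho$ is the slide across $\rho'$, interrupted by a trip of one foot around $b$. That trip is an eyeglass twist. Now repeat.
\end{proof}

Fix arcs that cut $\bdd_-B$ into disks and miss $\bdd E$. A \emph{complete system} is a family $\Delta$ of disjoint properly embedded disks that cuts $B$ into balls, where each disk meets $\bdd M$ at most in a parallel copy of one of these arcs. Tightening preserves completeness. Any tight half-disk, rectangle or compressing disk misses some tight complete system: push a complete system off it, and tighten.

\begin{lemma}\label{lemma:chain}
Any two tight complete systems are the ends of a sequence of tight complete systems in which neighbors are disjoint.
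\end{lemma}

\begin{proof}
Surger the first system along an innermost or outermost subdisk of the second, chosen away from $\bdd M$. The result is complete, can be pushed off the first system, and meets the second in fewer curves. Repeat, and then tighten all the systems.
\end{proof}

Let $X$ be a disjoint union of tight disks, half-disks and rectangles that contains a complete system. A \emph{hub} for $X$ is a vertex $u$, not a root, in a component of $E$ with at least two vertices, such that no arc of $X\cap P$ has both ends on $u$.

\begin{lemma}\label{lemma:hub}
If $c(E)>0$ then $X$ has a hub. Let $u$ be any hub.
\begin{enumerate}[a)]
\item A component of $X$ that meets $u$ contains a half-disk at $u$, unless it is a rectangle with an arc running from rail to rail.
\item If $X$ misses $u$, then $\bdd u$ bounds a disk in $B$, and there is a compressing disk that misses $X$.
\end{enumerate}
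\end{lemma}

\begin{proof}
Take a component of $E$ with at least two vertices, and if it is a sphere let any vertex serve as its root. If no arc is a loop, any other vertex is a hub. Otherwise take a loop that is innermost, as seen from the root. It is not trivial, so it encloses a vertex, and that vertex is a hub.

a) Each arc at $u$ cuts off a subdisk whose remaining boundary lies in $T$. An outermost such subdisk is a half-disk at $u$.

b) The curve $\bdd u$ lies on one of the balls left by the complete system. So a parallel curve bounds a disk $b\subset B$, which we can push off $X$ and tighten. If $b$ meets $P$, let $D(b)$ be an innermost subdisk of $b$. If not, let $D(b)$ be $b$ itself, with its boundary moved across to a curve in $P$ parallel to $\bdd u$. Either way $D(b)$ is a compressing disk.
\end{proof}

\section{From positions to alignments}\label{sect:induct}

\begin{prop}\label{prop:phi}
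Each position $E$ can be assigned a congruence class $\Phi(E)$ of aligned sets isotopic to $E$, in such a way that
\begin{enumerate}
\item if $E$ is aligned then $E\in\Phi(E)$;
\item descents do not change $\Phi$;
\item $\Phi(E)=\Phi(E/D)^\#$ for every compressing disk $D$.
\end{enumerate}
\end{prop}

Condition (3) makes sense by Lemma \ref{lemma:tube}. By Lemma \ref{lemma:hub} every position of positive complexity admits a move, so the three conditions determine $\Phi$. The issue is consistency. Condition (1) defines $\Phi$ in complexity zero, and we proceed by induction.

\begin{ass}\label{ass:induct}
$\Phi$ is defined, and satisfies (1)--(3), on all positions of complexity less than $n$.
\end{ass}

Since $\Phi$ is determined by (1)--(3), it commutes with diffeomorphisms of $(M,T)$. For an eyeglass twist $\tau$ and $c(E)<n$ this gives
\begin{equation}\label{eq:twist}
\Phi(\tau E)=\tau\Phi(E)=\Phi(E).\tag{$*$}
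\end{equation}

\begin{lemma}\label{lemma:sphere}
Suppose $c(E)<n$, and let $R,\alpha,p$ be as in Section \ref{sect:tube}, with $R\cup p$ disjoint from $E$. Then $E$ is isotopic in the complement of $R\cup p$ to an aligned set $F$ with
\[F\in\Phi(E),\qquad F\cup R\in\Phi(E\cup R),\qquad F\cdot\alpha\in\Phi(E\cdot\alpha).\]
\end{lemma}

\begin{proof}
Induct on $c(E)$; if it is zero take $F=E$. Disks that are tight for $E\cup R$ miss $R$, since $R\cap B$ is a disk. So Lemma \ref{lemma:hub} gives a move on $E$ that misses $R$ and, by general position, misses $p$. It is also a move on $E\cup R$, and its image is a move on $E\cdot\alpha$. Apply the inductive hypothesis to its result. If the move was a compression, finish with a tube sum along an arc that misses $R\cup p$.
\end{proof}

\begin{lemma}\label{lemma:level}
If $c(E)<n$, a level slide does not change $\Phi(E)$.
\end{lemma}

\begin{proof}
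Induct on $c(E)$. Cut the rectangle $\rho$ on both sides of each arc of $\rho\cap E$ that runs from rail to rail. So we may assume either that there is no such arc, or that $\rho$ is a narrow strip about a single such arc $\beta$. In the first case we can make $\rho$ tight, by Lemma \ref{lemma:tighten} and \eqref{eq:twist}.

Suppose $\rho$ is a strip and $\beta$ is trivial. The handle and a parallel copy of the disk cut off by $\beta$ form a bubble that misses $E$, and the slide passes this bubble through $E$. So the result is $E\cdot\alpha$, where $R$ bounds the bubble. Lemma \ref{lemma:sphere} gives $F\in\Phi(E)$ with $F\cdot\alpha\in\Phi(E\cdot\alpha)$, and $F\cdot\alpha$ is obtained from $F$ by bubble moves.

Thus we may assume $\rho$ is tight. If $c(E)=0$ then $\rho$ misses $E$, and the slide changes nothing. Otherwise choose a tight complete system $\Delta$ that misses $\rho$, and a hub $u$ for $\Delta\cup\rho$. There are three cases.
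\begin{itemize}
\item $\rho$ misses $u$. Lemma \ref{lemma:hub} gives a half-disk at $u$ in $\Delta$, or a compressing disk that misses $\rho$. The level slide is the identity near $u$ and the new edge, or near the compressing disk.
\item $\rho$ meets $u$ and has no arc from rail to rail. Then $\rho$ contains a half-disk at $u$, and its descent is the identity near the disk $a$ and the edge $e'$ of the level slide.
\item $\rho$ is a strip and $\beta$ ends on $u$. Then $\beta$ joins distinct vertices. Both before and after the slide, the half of the strip between the handle and $\beta$ is a half-disk. Both descents end at $A'\cup N(\beta)$, so we are done by (2).
\end{itemize}
In the first two cases the move commutes with the level slide; for descents this is Lemma \ref{lemma:commute}. So we are reduced to a level slide of lower complexity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phi}]
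Let $c(E)=n$. The \emph{value} of a move on $E$ is the class that (2) or (3) would assign to $E$. We must show that all moves have the same value. By Lemmas \ref{lemma:level} and \ref{lemma:tighten} and \eqref{eq:twist}, it suffices to consider compressing disks and tight half-disks. From now on a move is one of these.
\medskip

{\bf Step 1:} \emph{Two moves have the same value if
\begin{enumerate}[a)]
\item they are disjoint and one is a compressing disk; or
\item they are disjoint half-disks at the same vertex, or are one half-disk used at its two ends; or
\item they are half-disks at different vertices $u$ and $v$, and the one at $u$ misses both $v$ and the arc $\beta$ of the one at $v$.
\end{enumerate}}

a) If they are compressing disks with parallel boundaries, they are isotopic, since $B$ is irreducible. Otherwise each move survives the other, and both orders reach the same position. Apply Assumption \ref{ass:induct} and, for two compressions, Lemma \ref{lemma:tube}c).

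b) The two results differ by a level slide, so Lemma \ref{lemma:level} applies. For disjoint half-disks, glue the two rectangles along their common side $e$. For a single half-disk $\delta$ whose arc $\beta$ joins $v$ to $u$, let $v^+$ and $u^+$ be parallel copies of these vertices on the side of $\delta$. The two results are obtained from $A\cup N(\beta)$ by cutting along $v^+$ and along $u^+$. Both are identified with $A$ by expanding to $A\cup N(\delta)$, and $\delta$ is the rectangle of a level slide from one to the other.

c) By Lemma \ref{lemma:commute} both results descend to the same position.
\medskip

Call a vertex $v$ \emph{reducing} if it is not a root, its component has another vertex, and $\bdd v$ bounds a disk in $B$. Any tight disk $b\subset B$ whose boundary runs beside $\bdd v$ gives a compressing disk $D(b)$, as in Lemma \ref{lemma:hub}.
\medskip

{\bf Step 2:} \emph{All the disks $D(b)$, for all reducing vertices, have the same value $\phi_0$. If $v$ is reducing, any move that misses $v$, and any half-disk at $v$, has value $\phi_0$.}

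Innermost circle surgery, followed by tightening, joins any two of the disks $b$ by a sequence of such disks in which neighbors are disjoint. Disjoint disks $b$ give disjoint disks $D(b)$, so the first claim follows from Step 1a).

Given a move that misses $v$, push $b$ off it and tighten. Then $D(b)$ misses the move, and Step 1a) applies.

Given a half-disk $\delta$ at $v$, put $\bdd b$ on the side of $v$ opposite to the arc $\alpha$ of $\delta$. Again push $b$ off $\delta$ and tighten. If $b$ meets $P$ then $D(b)$ misses $\delta$, and we are done. Otherwise $E/D(b)=E'\cup R$, where $R$ is a sphere whose only vertex is $v$. The set $E$ is recovered by tubing $R$ to $E'$, and $\beta$ runs along the tube. Prolong $\alpha$ just across its final vertex, to a point $p$.

The result of the descent is $E'\cdot\alpha$. To see this, cut along the copy of $R$ that contains $b$, and cap with $O$. The handle at $v$ becomes a finger of $A$ with $O$ at its tip. The descent drags the base of this finger along $\alpha$ and leaves the finger running through the tube. Retracting the finger and the tube together leaves $E'$, with $O$ at $p$.

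By Lemma \ref{lemma:sphere}, then, the value of $\delta$ is represented by $F\cdot\alpha$ and that of $D(b)$ by $(F\cup R)^\#$, where $F$ is isotopic to $E'$ in the complement of $R\cup p$. Since $\alpha$ is homotopic to $\beta$, its lift ends just beyond the lifted component to which $R$ is tubed. So the two sets are congruent, by Lemma \ref{lemma:push}.
\medskip

Now let $X$ be a disjoint union of tight complete systems and moves, with at least one complete system.
\medskip

{\bf Step 3:} \emph{All moves that are subdisks of $X$ have the same value.}

Two such moves can be made disjoint by taking a parallel copy of one. Let $u$ be a hub for $X$. If $X$ misses $u$, then $u$ is reducing and Step 2 applies. Otherwise choose a half-disk $\delta_0\subset X$ at $u$. By Steps 1a) and 1b), the compressing disks in $X$ and the half-disks at $u$ in $X$ have the value of $\delta_0$. Let $\delta\subset X$ be a half-disk at some $v\ne u$. If $\delta$ misses $u$, compare it with $\delta_0$ by Step 1c). If not, $\delta$ contains a half-disk $\delta_1$ at $u$. Either $\delta_1=\delta$ and Step 1b) applies, or $\delta_1$ misses $v$ and the arc of $\delta$, and Step 1c) applies.
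\medskip

Let $\phi(X)$ be this common value. If $X$ contains no move then its hub is reducing, and we put $\phi(X)=\phi_0$.
\medskip

{\bf Step 4:} \emph{If $X\subset X'$ then $\phi(X)=\phi(X')$.}

This is clear if $X$ contains a move. Otherwise let $u$ be a hub for $X'$. It is also a hub for $X$, so $X$ misses it and it is reducing. Either $X'$ misses $u$ or it contains a half-disk at $u$. In both cases $\phi(X')=\phi_0$, by Step 2.
\medskip

By Step 4, disjoint tight complete systems have the same value of $\phi$. By Lemma \ref{lemma:chain}, so do all tight complete systems. Any move misses such a system $\Delta$, and so by Step 4 again has value $\phi(\Delta)$.
\end{proof}

\section{Return to the isotopy}\label{sect:return}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A spine of $A$ transverse to a copy of $E_0$ determines a position, by shrinking $A$ to a thin neighborhood of the spine. Each sphere has a vertex, since otherwise it would lie in the handlebody $B$ and bound a ball. Choose spines $\Sigma_0$ and $\Sigma_1$ that determine the aligned positions $E_0$ and $E_1$. Change $\Sigma_0$ to $\Sigma_1$ by isotopies and edge slides, and then move $E_0$ to $E_1$ by $g_s$. Generically the position changes only finitely often, and in the following ways or their inverses.
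\begin{itemize}
\item A branch point of the spine passes through $E$, or the end of an edge crosses $\bdd E$. Two vertices merge along a small half-disk. This is a descent.
\item An edge is pulled off $E$ through a tangency. This is a descent that merges two vertices into a small $\bdd$-parallel one, followed by the isotopy that pushes this vertex into $B$.
\end{itemize}
Descents preserve $\Phi$. For the last isotopy, let $E'$ be its result. Compressing just beside the small vertex gives $E'\cup R$, where $R$ bounds a small ball that meets $T$ in a disk. By Lemma \ref{lemma:sphere} there is $F\in\Phi(E')$ with $F\cup R\in\Phi(E'\cup R)$, and $(F\cup R)^\#$ is equivalent to $F$. So this isotopy preserves $\Phi$ too, by (3).

Hence $\Phi(E_0)=\Phi(E_1)$, and by (1) the sets $E_0$ and $E_1$ are congruent.
\end{proof}

\section{Lenses that must meet the sphere}\label{sect:example}

\begin{proof}[Proof of Proposition \ref{prop:example}]
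Let $M=L_1\#L_2\#L_3$ with $L_i=L(3,1)$. Let $T$ be the sum of the genus one splittings, with meridian disks $a_i\subset A$ and $b_i\subset B$. There are no bubbles, since $H_1(M;\mathbb F_3)$ has rank three. Let $E$ be the standard sphere that cuts off $L_3$, and base $\pi=\pi_1(M)$ on the circle $c=E\cap T$. Then $\pi=\langle t_1\rangle*\langle t_2\rangle*\langle t_3\rangle$, where $t_i$ has order three and is carried by a curve in $T$ that crosses $b_i$ once. The two sides of $E$ have groups $\pi'=\langle t_1,t_2\rangle$ and $\pi''=\langle t_3\rangle$. Put $N_i=1+t_i+t_i^2\in\mathbb Z\pi$.
\medskip

{\bf An invariant.} On $H_1(\wt T)$ consider the equivariant intersection pairing $x\cdot y=\sum_{g\in\pi}\langle x,gy\rangle g$. We write the name of a disk for the class of its lifted boundary, and choose lifts so that $a_i\cdot b_j=\delta_{ij}N_i$. Lift an eyeglass to $\wt M$, and write its lenses as $a=\sum\alpha_ia_i$ and $b=\sum\beta_ib_i$ with $\alpha_i,\beta_i\in\mathbb Z\pi$.

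On $T$, the twist $\tau$ is the Dehn twist about the band sum of $\bdd a$ and $\bdd b$ along the bridge, times the opposite Dehn twists about $\bdd a$ and $\bdd b$ \cite[Lemma 2.5]{Zu}. So on the span of the $a_i$ its lift acts by
\[\tau(x)=x\pm(x\cdot b)\,a.\]
Thus $\tau(a_3)\cdot b_1=N_3yN_1$ with $y=\pm\bar\beta_3\alpha_1$, where the bar inverts group elements. For a product $\psi$ of twists we likewise have $\psi(a_3)\cdot b_1=N_3yN_1$. Here $y$ is the sum of the contributions of the factors, modulo the two-sided ideal generated by the $N_i$.

Represent $\pi$ over the polynomial ring $\mathbb F_3[s]$ by
\[r(t_1)=I,\qquad r(t_2)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad r(t_3)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\]
so that $r(N_i)=0$. Let $\chi(\psi)$ be the first row of $r(y)$. This depends only on $N_3yN_1$: that element determines the total coefficient of $y$ on each double coset $\langle t_3\rangle g\langle t_1\rangle$, and the first row of $r(g)$ is constant on these. Moreover $\chi$ is additive.
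\medskip

{\bf Restricted twists.} Suppose the lenses are essential and miss $E$. Let $Z$ be the component of $T-(\bdd a\cup\bdd b)$ that contains the bridge. If $Z$ misses $c$, it lies on one side of $E$. If $Z$ contains $c$, we claim that one of the two parts of $Z-c$ is planar.

This is clear if a lens lies on the genus one side, or is parallel to $c$. Otherwise both lenses are essential on the capped-off genus two side. There a region adjacent to two disjoint essential curves is planar, unless the curves are parallel and nonseparating. That would give a nonseparating sphere in $M$, so the claim holds.

A planar part of $Z-c$ is bounded by null-homotopic curves, so it carries nothing in $\pi$. Thus $\pi_1(Z)$ maps into $\pi'$ or $\pi''$. Each lens has coefficients in the group ring of its own side. Hence $y$ is a product of three factors, one for each lens and one for the bridge, each in $\mathbb Z\pi'$ or $\mathbb Z\pi''$. Under $r$ each factor has entries of degree at most one.

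It follows that if $\psi$ is any product of twists whose lenses miss $E$, then $\chi(\psi)$ has entries of degree at most three. There are only finitely many such rows.
\medskip

{\bf Unrestricted twists.} Slide $b_3$ over $b_2$, across $c$, to get a disk $b$. The dual slide gives a curve $m\subset T$ that misses $a_1$ and $b$, crosses $b_2$ once, and is conjugate in $\pi$ to $t_2^{\pm1}t_3^{\pm1}$. Choose a bridge from $a_1$ to $b$ that crosses $m$ once, and apply $k$ Dehn twists about $m$ to it. Let $\tau_k$ be the resulting eyeglass twist. The sphere $\tau_kE$ is aligned and is isotopic to $E$.

For $\tau_k$ we have $y=\pm g\,m^{-k}g'$, with $g,g'\in\pi$ independent of $k$. The matrix $r(m)$ has determinant $1$ and trace $2\pm s^2$, so neither eigenvalue is a root of unity. Hence the rows $\chi(\tau_k)$ are pairwise distinct, even up to sign.

Suppose $\tau_kE$ is related to $E$ by equivalences and restricted twists. Conjugating each twist by the preceding ones gives a product $\psi$ of twists whose lenses miss $E$, with $\psi(c)$ isotopic to $\tau_k(c)$. The punctured torus cut off by this curve contains only one nonseparating meridian of $A$. So $\psi(a_3)=\pm h\,\tau_k(a_3)$ for some $h\in\pi$.

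Pair both sides with $b_3$. The left side is then fixed by left multiplication by $t_3$, and the right side is $\pm hN_3$. So $h^{-1}t_3h\in\langle t_3\rangle$, which forces $h\in\langle t_3\rangle$. Pairing with $b_1$ now gives $\chi(\psi)=\pm\chi(\tau_k)$. This is impossible for all but finitely many $k$.
\end{proof}

\end{document}
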